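\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\mld}{\operatorname{mld}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}

\newtheorem{introthm}{Theorem}
\newtheorem{introconj}{Conjecture}
\newtheorem{introcor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

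\title{Minimal log discrepancies and unbounded Koll\'ar components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E30, Secondary 14B05, 14E18}

\begin{abstract}
We prove the ascending chain condition for minimal log discrepancies of $d$-dimensional klt singularities, with standard coefficients, that admit a plt blow-up whose Cartier index is bounded at its non-conical points. No bound is imposed at the conical points, which include all orbifold points, so the Koll\'ar components need not be bounded. This extends the case of $\epsilon$-plt blow-ups. As applications, we obtain the ascending chain condition in every dimension for isolated quasi-homogeneous klt singularities and for $\qq$-Gorenstein reductive quotient singularities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every klt singularity $x\in (X,\Delta)$ has a plt blow-up $Y\to X$. Its exceptional divisor $E$, called a Koll\'ar component, is a log Fano variety, and one can try to read the invariants of the singularity from it.

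Moraga did this for minimal log discrepancies~\cite{Mor18}. He proved that $d$-dimensional $a$-lc singularities with standard coefficients and an $\epsilon$-plt blow-up have only finitely many mld's. Without the bound $a$, their mld's form a set $\mathcal{M}(d,\mathcal{S})_{0,\epsilon}$ which satisfies the ascending chain condition (ACC). Han, Liu and Shokurov obtained the ACC for arbitrary DCC coefficients~\cite{HLS19}. In both papers $\epsilon$ serves to put $E$ in a bounded family. If $\epsilon$ is dropped, finiteness fails (Example~\ref{ex:toric}), and the expected statement is the following case of Shokurov's conjecture.

\begin{introconj}\label{conj}
The minimal log discrepancies of $d$-dimensional klt pairs with standard coefficients satisfy the ACC.
\end{introconj}

In this article we allow $E$ to be unbounded. A $\Gm$-action on an affine variety is \emph{good} if it contracts the variety to a point, the vertex. A pair is \emph{locally conical} if each of its analytic germs is isomorphic to the germ at the vertex of an affine pair with a good $\Gm$-action. Let $Y\to X$ be a plt blow-up, with $\Delta_Y$ the strict transform of $\Delta$, and let $y\in E$ be a closed point.
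\begin{itemize}
\item We say that $y$ has \emph{index $N$} if $NE$ and $N(K_Y+\Delta_Y+E)$ are Cartier at $y$.
\item We say that $y$ is \emph{conical} if, analytically at $y$, the pair $(Y,\Delta_Y+E)$ is the crepant quotient of $(Z\times\Aa^1,Z\times 0)$ by a finite group. Here $Z$ is a locally conical variety, and the group acts diagonally, and linearly on $\Aa^1$.
\item We say that $y$ is an \emph{orbifold point} if $Z$ can be taken smooth.
\end{itemize}
Neither $Z$ nor the group is subject to any bound. Consider the set
\[
\mathcal{C}(d,N):=\left\{ \mld_x(X,\Delta)\,\middle\vert\,
\begin{tabular}{c}
$(X,\Delta)$ is klt of dimension $d$ with standard coefficients,\\
and has a plt blow-up at $x$ for which every\\
point of $E$ is conical or has index $N$
\end{tabular}\right\}.
\]

\begin{introthm}\label{main}
Let $d$ and $N$ be positive integers. The set $\mathcal{C}(d,N)$ satisfies the ACC, and all its accumulation points are rational.
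\end{introthm}

Up to a change of constants, the $\epsilon$-plt blow-ups are those for which \emph{all} points have index $N$ (Lemma~\ref{eplt}). Thus $\mathcal{M}(d,\mathcal{S})_{0,\epsilon}\subset\mathcal{C}(d,N)$ for some $N=N(d,\epsilon)$. At the other extreme, when all points are conical, only the dimension is fixed.

\begin{introcor}\label{orbifold}
Conjecture~\ref{conj} holds for singularities with a plt blow-up that has only orbifold points along $E$.
\end{introcor}

\begin{introcor}\label{conical}
Conjecture~\ref{conj} holds for locally conical pairs. In particular, the ACC holds in each dimension for the minimal log discrepancies of
\begin{enumerate}
\item isolated quasi-homogeneous klt singularities, and
\item $\qq$-Gorenstein quotients $V/\!/G$ of smooth affine varieties by reductive groups, with no bound on $V$ or $G$.
\end{enumerate}
\end{introcor}

Besides~\cite{Mor18,HLS19}, the results known in all dimensions concern toric singularities~\cite{Bor97,Amb06}, finite quotient singularities~\cite{NS22}, small mld's in regularity one~\cite{Mor21}, local volume bounded below~\cite{HLQ24}, and bounded families~\cite{CL26}. For isolated Fano cones, Li and Zhou bounded the mld from above by means of orbifold curves~\cite{LZ25}.

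The proof follows the toric idea of~\cite{Bor97,Amb06}: multiply a minimizing valuation by an integer, and subtract a nearby integral valuation. We carry out both operations on the cone over $E$. Addition of valuations (Proposition~\ref{addition}) comes from colliding two marked points on a curve. This uses Mori's Frobenius trick, the free curves of~\cite{JLR25}, and finite-dimensional models of arc spaces in the style of~\cite{Dri02}. The valuation to be subtracted is given by an analogue of Dirichlet's approximation theorem (Proposition~\ref{recurrence}). There we extract the divisors of small log discrepancy and pass to a Mori fibre space, as in~\cite{PS09}, and we apply~\cite{Bir21,BC25}.

We do not prove Conjecture~\ref{conj} in general. Our argument needs control of the automorphism attached to the minimizing valuation, and it must move the improved valuation from the cone back to $X$. The hypothesis of Theorem~\ref{main} is used for both. Unlike~\cite{HLS19}, we treat only standard coefficients. The recent preprints~\cite{Lan26,Liu26,GNS26} enter only through Theorem~\ref{quoted}, and the two corollaries do not depend on them.

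\section{Preliminaries}

We work over $\cc$, use the notation of~\cite{KM98}, and assume $d\geq 2$. We write $\ee(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$.

\subsection{Singularities}

This subsection fixes conventions and collects basic facts on conical germs.

A \emph{valuation} is $v=\theta\ord_D$, with $D$ a prime divisor on some model of the function field and $\theta\in\qq_{\geq0}$. It is \emph{integral} if $\theta\in\zz$. Its log discrepancy is $A(v)=\theta A(D)$. If $F$ is an irreducible closed subset, $\mld_F$ is the least log discrepancy of a divisor with centre exactly $F$. Three standard facts can be read off log resolutions, also for sub-lc pairs.
\begin{itemize}
\item The mld at a closed point is an analytic invariant.
\item For general $y\in F$ we have $\mld_y=\mld_F+\dim F$ \cite[Proposition 2.1]{Amb99}.
\item On a product, $A(v)\geq A(v_1)+A(v_2)$, where $v_1,v_2$ are the restrictions of $v$ to the factors.
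\end{itemize}

The next theorem follows from lower semicontinuity of mld's~\cite{Lan26,Liu26}; see \cite[Corollary 1.4]{Lan26} and \cite[Theorem 1.2]{GNS26}.

\begin{theorem}\label{quoted}
Minimal log discrepancies are at most the dimension. If $(X,S+\Delta)$ is plt and $x\in S$ is a closed point, then $\mld_x(X,S+\Delta)=\mld_x(S,\operatorname{Diff}_S\Delta)$.
\end{theorem}

\begin{lemma}\label{eplt}
Given $d$ and $\epsilon>0$, there is $N$ such that every point of a $d$-dimensional $\epsilon$-plt blow-up with standard coefficients has index $N$. Conversely, if all points have index $N$, the blow-up is $\frac{1}{2N}$-plt near $E$.
\end{lemma}

\begin{proof}
The converse is clear. For an $\epsilon$-plt blow-up the coefficients of $\Delta_Y$ lie in a finite set. The local class groups of $Y$ at codimension one points of $E$ have order at most $1/\epsilon$. So bounded multiples of $-E$ and $-(K_Y+\Delta_Y+E)$ are Weil divisors which are Cartier at those points. They restrict to ample Weil divisors on $E$, whose Cartier indices are bounded by~\cite{Bir21} and~\cite[Lemma 2.25]{Bir19}.

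If $D$ is any multiple of one of these two divisors, then $\mathcal{O}_Y(D)$ and $\mathcal{O}_Y(D-E)$ are Cohen--Macaulay~\cite[Corollary 5.25]{KM98}, so their quotient is $\mathcal{O}_E(D|_E)$. A local generator of the latter lifts to a section whose divisor misses $E$. Hence $D$ is Cartier near $E$ when $D|_E$ is Cartier.
\end{proof}

\begin{lemma}\label{germs}
Let $Z$ be a normal variety.
\begin{enumerate}
\item If $Z$ is locally conical and a finite group acts on a germ $(Z,z)$, then the good $\Gm$-action at $z$ can be chosen to commute with this group.
\item If $(X,\Delta)$ is the crepant quotient of $Z$ by a finite group, then $Z$ is locally conical if and only if $(X,\Delta)$ is.
\item $Z$ is locally conical if and only if $Z\times\Aa^1$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By~\cite{HM89} we may assume, after a conjugation, that the finite group and the contracting cocharacter lie in one reductive group of automorphisms of the germ. Choose a maximal torus containing the cocharacter. The sum of its conjugates under the normalizer of this torus is central, and it has positive weights on $\mathfrak m_z/\mathfrak m_z^2$.

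(2) One direction follows from (1). For the other, let $(X,\Delta)$ have a good action. The fundamental group of $X_{\rm reg}\setminus\Delta$ equals the local one at the vertex. So a cover of the germ extends to a finite cover of $X$, and the action lifts after an isogeny.

(3) One direction is clear. Suppose a germ of $Z\times\Aa^1$ is the vertex of $\Spec R$, with $R$ positively graded. Some homogeneous derivation $\partial$ of $R$ does not vanish at the vertex, so $\partial\phi=1$ for a homogeneous $\phi$. Then $\partial$ has negative degree and is locally nilpotent, so $R=(\ker\partial)[\phi]$. We conclude by the cancellation theorem for analytic germs~\cite{HM90}.
\end{proof}

\subsection{Ages and cones}

In this subsection we sort the valuations on a finite quotient according to elements of the group, and we compare a plt blow-up with its cone.

\begin{definition}
Let $h$ be an automorphism of finite order of an lc pair $(Z,B)$. An \emph{$h$-valuation} is a valuation $v$ such that
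\[
v\bigl(h^*\phi-\ee(v(\phi))\phi\bigr)>v(\phi)\quad\text{for all }\phi\in\cc(Z)^\times .
\]
We denote by $\age_F(Z,B;h)$ the least log discrepancy of an $h$-valuation with centre $F$. We omit $B$ when it is zero.
\end{definition}

Thus a nontrivial $\theta\ord_D$ is an $h$-valuation when $h$ fixes $D$ pointwise and acts on its conormal line by $\ee(\theta)$. The integral valuations on a quotient $Z/\Gamma$ are exactly the restrictions of the $h$-valuations with $h\in\Gamma$. If $v$ is an $h$-valuation, then $mv$ is an $h^m$-valuation. If $B=0$ and $h$ acts on a local generator of $\omega_Z$ by $\ee(\theta)$, then $A(v)\equiv\theta \pmod\zz$.

\begin{lemma}\label{ages}
Assume $\age_F(Z,B;h)$ is finite.
\begin{enumerate}
\item For general $y\in F$ we have $\age_y=\age_F+\dim F$. The age at a closed point is an invariant of the analytic germ with its action.
\item If $(Z,B)$ is plt and $F\subset S=\lfloor B\rfloor$, then $\age_F(Z,B;h)$ equals the age of $h$ along $F$ on $S$ with its different.
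\end{enumerate}
\end{lemma}

\begin{proof}
Let $h^r=1$, and let $\mu_r$ act on $Z\times\Aa^M$ by $(h,\ee(1/r))$. The mld of the quotient along $F\times0$ is
\[
\min_{1\leq k\leq r}\bigl(\age_F(Z,B;h^k)+Mk/r\bigr).
\]
For $M>r(\age_F(Z,B;h)+\dim Z+2)$ only $k=1$ can attain the minimum, both along $F$ and at its general points. So (1) follows from the corresponding facts for mld's, and (2) follows from Theorem~\ref{quoted}.
\end{proof}

Let $Z=\Spec R$ have a good $\Gm$-action with vertex $o$. We allow any positive rational multiple of the grading of $R$, and identify such a grading with the valuation $\xi$ given by the lowest degree. For $\theta\in\qq$, the automorphism $\ee(\theta\xi)$ multiplies $R_w$ by $\ee(\theta w)$.

Any valuation $v$ has the same values on homogeneous functions as a unique invariant one, $v^{\rm inv}$. We have $A(v^{\rm inv})\leq A(v)$, with equality only if $v$ is invariant. If $v$ is invariant, define $v+\theta\xi$ by adding the values on homogeneous functions. Then
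\[
A(v+\theta\xi)=A(v)+\theta A(\xi).
\]
If $h$ is a graded automorphism and $v$ is an $h$-valuation, then so is $v^{\rm inv}$, and $v^{\rm inv}+\theta\xi$ is an $h\,\ee(\theta\xi)$-valuation. Inequalities between invariant valuations refer to their values on homogeneous elements of $R$.

\begin{definition}
A \emph{canonical cone} is such a pair $(Z,\xi)$ with $Z$ canonical and $K_Z$ Cartier. We use a homogeneous generator of $\omega_Z$ to define $A(v)$ for all valuations of $\cc(Z)$, including those with no centre on $Z$.
\end{definition}

Let $Y\to X$ be a plt blow-up with standard coefficients. The extended Rees algebra of $\ord_E$ gives a degeneration $z\colon\mathcal X\to\Aa^1$ of $(X,\Delta)$ to the orbifold cone $(X_0,\Delta_0)$ over $E$, and $(\mathcal X,\Delta_{\mathcal X}+X_0)$ is plt; see~\cite[\S2]{LX20}. The pair $(X_0,\Delta_0)$ is klt with standard coefficients. Its vertex blow-up $Y_0$ is the normal cone of $E$ in $Y$ for the filtration by $\ord_E$. The divisor $E$ has the same different on $Y$ and $Y_0$, and the same log discrepancy $A(E)$ over $X$ and $X_0$.

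\begin{lemma}\label{transfer}
Let $F\subset E$ be closed and irreducible. Compute log discrepancies for $(X,\Delta)$ and $(X_0,\Delta_0)$.
\begin{enumerate}
\item Suppose $F$ contains a conical point. Then the least log discrepancy of a divisor with centre $F$ is the same on $Y$ and on $Y_0$. Moreover $(X_0,\Delta_0)$ is locally conical over a neighbourhood of that point, away from the vertex.
\item Suppose $F$ contains a point of index $N$, and let $v$ be an integral valuation with centre $F$ on $Y$ or $Y_0$. Then $v(E)$ and $A(v)-v(E)A(E)$ lie in $\frac1N\zz_{\geq0}$.
\item For every integral $v$ with centre $F$ on $Y$, there is an integral $v_0$ with centre $F$ on $Y_0$ such that $v_0(E)=v(E)$ and $A(v_0)\leq A(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The conical points form an analytically open set, so they are Zariski dense in $F$. A diagonal quotient of $Z\times\Aa^1$ is its own normal cone. Hence $Y$ and $Y_0$, with their boundaries, are analytically isomorphic at these points. Now use $\mld_y=\mld_F+\dim F$ and Lemma~\ref{germs}.

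(2) The second number is the log discrepancy of $v$ for the plt pair. A local equation of $NE$ on $Y$ gives one on $Y_0$ by taking its initial form. The log canonical divisor of the plt pair on $Y_0$ is pulled back from $E$. So the point has index $N$ on $Y_0$ too, and the claim follows.

(3) Let $\ell=v(E)$ and $\xi=\ord_E$. The Gauss extension of $v$ to $\cc(X)(z)$ with $z\mapsto\ell$ is an $\ee(-\ell\xi)$-valuation on $\mathcal X$. Its centre is the cone over $F$, and its log discrepancy for $(\mathcal X,\Delta_{\mathcal X}+X_0)$ is $A(v)-\ell A(E)$. Lemma~\ref{ages}(2) gives an $\ee(-\ell\xi)$-valuation $u$ on $X_0$ with the same centre and no larger log discrepancy. Take $v_0=u^{\rm inv}+\ell\xi$.
\end{proof}

\subsection{Adding valuations}

The goal of this subsection is Corollary~\ref{subadditive}. The notation in the proof of the next proposition is local to that proof.

\begin{proposition}\label{addition}
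Let $X$ be a canonical affine variety with a good $\Gm$-action that is free in codimension one. Let $v_1,v_2$ be nontrivial invariant integral valuations with centres on $X$, and let $\mathcal I$ be a finite set of nonzero homogeneous ideals. There is an integral valuation $v$ with centre on $X$ such that
\[
A(v)\leq A(v_1)+A(v_2)\quad\text{and}\quad v(\mathfrak a)\geq v_1(\mathfrak a)+v_2(\mathfrak a)\ \text{ for all }\mathfrak a\in\mathcal I .
\]
\end{proposition}

The idea is to map a curve to $X$ with two points of types $v_1$ and $v_2$, and to let these points collide. A dimension count then gives $v$. The difficulty is that the limit curve might fall into the singular locus.

\begin{proof}
\emph{Step 1: contact vectors.}
Let $n=\dim X$, and embed $X$ equivariantly in $\Aa^{n+c}$. Choose $c$ homogeneous equations defining a scheme $V\supset X$ which equals $X$ at its generic point. Let $\mathfrak j$ be the ideal of maximal minors of their Jacobian matrix. Write $-G$ for the divisor on $X$ of the associated residue form.

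Choose a homogeneous polynomial $f\in\mathfrak j$ which is nonzero on $X$, lies in every ideal of $\mathcal I$, and vanishes on the other components of $V$ and on the centres of $v_1,v_2$. Then $G$ is supported on $\{f=0\}$, and a multiple of $G$ is principal. Let $\rho\colon X'\to X$ be an equivariant log resolution of $f$, $\mathfrak j$ and $\mathcal I$ which extracts $v_1,v_2$ and is an isomorphism over $\{f\neq0\}$. Let $E_i$ be the components of $\{\rho^*f=0\}$.

An arc on $X$ along which $f\not\equiv0$ has a \emph{contact vector} $\mathbf m=(\ord E_i)_i$. We identify $\mathbf m$ with a monomial valuation, so that $A(\mathbf m)=\sum m_iA(E_i)$, and we write $G(\mathbf m)$ for the order of $G$. As $X$ is canonical, $A(\mathbf m)\geq\sum m_i$. The contact vector is determined by the orders of finitely many homogeneous functions.

\smallskip
\emph{Step 2: free curves.}
The quotient $P=(X\setminus o)/\Gm$ is a klt Fano variety. Let $U\subset P$ be the smooth open set over which the action is free; its complement has codimension at least two. Let $P'$ be a smooth projective compactification of $U$ whose boundary $D$ is a divisor. It is rationally connected. Write $T$ for its tangent bundle.

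By~\cite{JLR25}, some smooth projective curve maps to $P_{\rm reg}$ so that the tangent bundle pulls back to an ample bundle. Reduce this map modulo a prime, compose with a high power of Frobenius, and lift back. After a general deformation we get, for any given $M$, a map $B\to U$ through a general point such that
\begin{equation}\label{free}
H^1(B,T(-\Theta))=0\quad\text{for all effective $\Theta$ of degree at most $M$.}
\end{equation}

We use this twice. First take $M=2$ and points $b_0,b_1\in B$, with $b_1\mapsto y_0$ and $f(y_0)\neq0$. The deformations fixing the image of $b_1$ dominate $U$ by evaluation at $b_0$. So there are an affine variety $H$, finite \'etale over a dense open $U'\subset U$, and a morphism
\[
\Psi\colon H\times B\to U
\]
such that $\Psi(\cdot,b_0)$ is the map $H\to U'$ and $\Psi(\cdot,b_1)=y_0$.

Next choose general arcs on $X$ with contact vectors $v_1,v_2$. Choose $M_0\geq2$ so large that any arc on $P'$ agreeing to order $M_0$ with the image of one of them has the same order along $D$, and has a lift to $X$ with the same contact vector. Also, away from a subset of $P'$ of codimension two, an arc transversal to $D$ lifts to an arc through $o$ whose contact vector depends only on the component of $D$. Call a map from a curve to $P'$ \emph{admissible} if it has the two chosen jets at points $p_1,p_2$, and otherwise meets $D$ only at points $p_3,p_4,\dots$ of this transversal kind. Put $\Theta=M_0\sum p_j$.

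There is an admissible rational curve $R$ meeting $U'$ with $T|_R(-M_0p_1-M_0p_2)$ ample \cite[IV.3.9--3.10]{Kol96}. Attach to it, at a general point $y$, a curve $B'$ satisfying~\eqref{free} for a large $M$. The map extends to a smoothing of $R\cup B'$ with regular total space, keeping the two jets. The general fibre $C$ is admissible, because $B'$ misses $D$.

On the total space, $T(-\Theta+MB')$ restricts to $T|_R(-\Theta+My)$ and to $T|_{B'}(-My)$. So it has no $H^1$ on the special fibre, and therefore $H^1(C,T(-\Theta))=0$. Consequently admissible maps with this vanishing exist for general positions of the $p_j$ on the fixed curve $C$.

Let $p_2$ approach $p_1$ while the other points stay fixed and distinct. We obtain an algebraic family $\gamma$ of admissible maps over a punctured curve with local parameter $s$, where $p_2\to p_1$ as $s\to0$, and
\begin{equation}\label{unobstructed}
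H^1(\gamma^*T(-\Theta))=0 .
\end{equation}
Let $c_0\in C$ be general, with local parameter $\tau$. Near $(c_0,0)$, the pull-back of $H$ by $\gamma$ is finite \'etale away from $\{s=0\}$. After replacing $s$ by a root, Abhyankar's lemma gives an algebraic lift $\tilde\gamma\in H(\cc[[\tau]]((s)))$ of $\gamma$. Finally, choose a function $\beta$ on $B$ with a simple pole at $b_0$ and no other pole except at $b_1$.

Spread out all these data and reduce them to $k$, the algebraic closure of a finite field of large characteristic. The strata of $\sum E_i$ and the numerical data do not change. It is enough to find an arc in this characteristic whose contact vector has the properties required of $v$.

\smallskip
\emph{Step 3: parameter spaces.}
Fix a large integer $r$. Consider a jet $x\in V(k[w]/w^M)$ with $r\ord f(x)\leq M$, and put $i=\ord\mathfrak j$. By Hensel's lemma, $x$ agrees with an arc of $X$ modulo $w^{M-i}$. Since $r$ is large, the contact vector $\mathbf m$ of this arc depends only on $x$. The jets with a given $\mathbf m$ form a constructible set of pure dimension
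\begin{equation}\label{jets}
nM-A(\mathbf m)+G(\mathbf m).
\end{equation}
Indeed, the Jacobian ideal of $\rho$ has divisor $K_{X'/X}-\rho^*G+\operatorname{div}(\mathfrak j)$. By the change of variables formula, the arcs modulo $w^{M-i}$ form a set of pure dimension $n(M-i)-A(\mathbf m)+G(\mathbf m)-i$. Over this set, the jets $x$ are the solutions of a linear system of constant rank, and they form affine spaces of dimension $ni+i$. See \cite[\S4 and \S6]{EM09}.

Let $O=k[[\varpi]]$, and let $\mathcal R$ be a finite flat $O[t]$-algebra of rank $e$ prime to the characteristic. Assume that $\mathcal C=\Spec\mathcal R$ has smooth connected generic fibre and integral special fibre, and let $g$ be the $\delta$-invariant of the latter. Let $\mathcal D_l$ be the $O$-scheme of finite type parametrizing pairs $(Q,x)$, where
\[
Q(t)\text{ is monic of degree }l,\qquad x\in V(\mathcal R/Q^r),\qquad \Nm f(x)=Q\cdot(\text{unit}).
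\]
At a geometric point of $\mathcal D_l$, each point $p$ of the normalized curve over a root of $Q$ has a contact vector $\mathbf m_p$. Put
\[
\Pi=nerl+\sum_pG(\mathbf m_p),\qquad \text{cost}=\sum_{\mathbf m_p\neq0}\bigl(A(\mathbf m_p)-1\bigr).
\]
All terms of the cost are nonnegative. The function $\Pi$ is locally constant. For if $f'f''$ is a fixed power of $f$, then the total orders of $f'$ and $f''$ are upper semicontinuous and have constant sum.

Each root of $Q$ gives one parameter and lies under some $p$ with $\mathbf m_p\neq0$. So~\eqref{jets} shows that on the generic fibre
\begin{equation}\label{cost}
\dim\{\text{cost}\geq\kappa\}\leq\Pi-\kappa .
\end{equation}
On the special fibre the same holds with $(n+c)g$ added to the right side. This is because the map from $\mathcal R/(\varpi,Q^r)$ to the corresponding ring on the normalization has kernel of dimension at most $g$.

Fix nonzero contact vectors $\mathbf m_1=v_1,\ \mathbf m_2=v_2,\ \mathbf m_3,\dots,\mathbf m_J$. In the generic fibre of $\mathcal D_l\times_O\mathcal C^J$, consider the locus $\mathcal M_l^\circ$ where:
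\begin{itemize}
\item the marked points $p_j$ are distinct and have contact vectors $\mathbf m_j$;
\item the other zeros of $f(x)$ are transversal to a non-exceptional $E_i$ and lie on no other $E_i$;
\item all zeros of $f(x)$ lie over distinct points of the $t$-line, outside the branch locus.
\end{itemize}
By~\eqref{jets} it has pure dimension $\Pi-\sum_j(A(\mathbf m_j)-1)$. Let $\mathcal M_l$ be its reduced closure in $\mathcal D_l\times_O\mathcal C^J$.

This closure contains every point of the generic fibre which is a truncation of actual arcs, satisfies the first condition, and has all unmarked zeros in $X_{\rm reg}$. To see this, translate the arcs by independent formal parameters, and deform the unmarked ones generically in the smooth variety $X_{\rm reg}$.

\smallskip
\emph{Step 4: either the points collide, or they stay uniformly apart.}
On $\mathcal C^J$, let $\mathfrak s$ be the ideal of $\{p_1=p_2\}$. Let $\mathfrak g$ be the product of $(\varpi)$ and the ideals of $\{p_1=p_j\}$ for $j\geq3$.

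Suppose that $V(\mathfrak s)\not\subset V(\mathfrak g)$ on some $\mathcal M_l$. Take a trait with generic point in $\mathcal M_l^\circ$ and closed point in $V(\mathfrak s)\setminus V(\mathfrak g)$, and restrict $x$ to a formal neighbourhood of $p_1$. By Weierstrass preparation we are reduced to $\mathcal R=O[t]$ and $J=2$.

Then $\{p_1=p_2\}$ is a nonempty divisor in the generic fibre of $\mathcal M_l$, which is quasi-finite over $\mathcal D_l$. By~\eqref{cost}, the cost at a generic point of this divisor is at most $A(v_1)+A(v_2)-1$. Hence $A(\mathbf m_{p_1})\leq A(v_1)+A(v_2)$ there. For $\phi\in\mathfrak a\in\mathcal I$, the divisibility of $\phi(x)$ by $(t-p_1)^{v_1(\mathfrak a)}(t-p_2)^{v_2(\mathfrak a)}$ persists in the limit. So $v=\mathbf m_{p_1}$ proves the proposition.

We may therefore assume that for every $l$ a power $\mathfrak g^{N_l}$ lies in $\mathfrak s$ on $\mathcal M_l$. We claim that there is $N$, \emph{independent of $l$}, with
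\begin{equation}\label{uniform}
\mathfrak g^N\subset\overline{\mathfrak s}\quad\text{on }\mathcal M_l,
\end{equation}
where the bar denotes integral closure.

It suffices to check this at the Rees valuations of $\mathfrak s$. The centre of such a valuation has codimension at most the number of generators of $\mathfrak s$, which is independent of $l$. By~\eqref{cost} and its analogue on the special fibre, the cost at the generic point of the centre is bounded independently of $l$. So every $\mathbf m_p$, and hence the multiplicity of every root of $Q$, is bounded there.

Over the strict henselization at this point, factor $Q=Q'Q''$, where $Q'$ collects the roots $t(p_j)$. The degree $l'$ of $Q'$ is at most a constant $l_0$. Reduction modulo $Q'^r$ maps the strict henselization to $\mathcal M_{l'}$ and preserves the marked points. So $N=\max_{l'\leq l_0}N_{l'}$ satisfies~\eqref{uniform}.

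It remains to contradict~\eqref{uniform} for one choice of $\mathcal R$ and of $\mathbf m_3,\dots,\mathbf m_J$.

\smallskip
\emph{Step 5: gluing with Frobenius.}
Consider the Banach $k((s))$-algebras
\[
\mathcal A_{\rm out}=\mathcal O(C\setminus c_0)((s)),\qquad \mathcal A_{\rm in}=k[[\tau]]((s)),\qquad \mathcal K=k((\tau))((s)).
\]
Given $b\in B(\mathcal K)$ near $b_0$, we look for $\gamma_{\rm out}\in P'(\mathcal A_{\rm out})$, equal to $\gamma$ on $\Theta$, and for $\gamma_{\rm in}\in H(\mathcal A_{\rm in})$, such that
\begin{equation}\label{glue}
\gamma_{\rm out}=\Psi(\gamma_{\rm in},b)\quad\text{in }P'(\mathcal K).
\end{equation}
By smoothness, the points near $\gamma$ or $\tilde\gamma$ are parametrized by balls in the modules of sections of $\gamma^*T(-\Theta)$ over these three algebras. For $b=b_0$, the pair $(\gamma,\tilde\gamma)$ is a solution. The linearization there is the \v Cech differential, which is surjective by~\eqref{unobstructed}. So Newton's method solves~\eqref{glue}, as near to $(\gamma,\tilde\gamma)$ as we wish, for all $b$ close enough to $b_0$.

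Fix a bounded neighbourhood of $(\gamma,\tilde\gamma)$ so small that $\gamma_{\rm out}$ remains admissible. Choose $\nu_0$ such that, on this neighbourhood, $\Psi(\gamma_{\rm in},b)$ reduces to $y_0$ whenever $b$ is within $|s|^{\nu_0}$ of $b_1$. Then choose $\nu$ larger than $\nu_0$ times the pole order of $\beta$ at $b_1$, and so large that~\eqref{glue} has a solution in the neighbourhood whenever $b$ is within $|s|^\nu$ of $b_0$.

Identify $c_0\in C$ with $b_0\in B$. Smooth this nodal curve over $O$ by the equation $\tau\beta^{-1}=\varpi^\nu$, trivially away from the node. Resolve the total space, and blow up $\nu_0$ times the point where the section $b_1$ meets the special fibre. We get a regular surface $\widetilde{\mathcal C}$ whose special fibre is a reduced chain of smooth curves. The last one is a projective line met by $b_1$.

Put $\mathcal R=H^0(\widetilde{\mathcal C}\setminus b_1,\mathcal O)$. By Riemann--Roch, $\mathcal R/\varpi$ has finite codimension in the coordinate ring $k[w]$ of the last line minus $b_1$. Also by Riemann--Roch, for large $e$ there is $t\in\mathcal R$ with a pole of order $e$ along $b_1$ on both fibres. So $\mathcal R$ is as in Step 3. Let $\Gamma$ be the affinoid generic fibre of the $\varpi$-adic completion $\widehat{\mathcal R}$. Its spectral norm is the norm at the generic point of the last line, with unit ball $\widehat{\mathcal R}$.

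Let $q$ be the cardinality of a finite field of definition, and let $\operatorname{Fr}\colon B\to B$ be the $q$-Frobenius. Put $s=\varpi^q$. We stress that $\mathcal R$ does not depend on $q$. Near the node,
\[
\beta(\operatorname{Fr}(b))^{-1}=(\varpi^\nu/\tau)^q=s^\nu\tau^{-q},
\]
so~\eqref{glue} can be solved at this point of $B(\mathcal K)$. On the part of $\Gamma$ that does not reduce to $C\setminus c_0$, the function $\tau=\varpi^\nu\beta$ has absolute value less than one. By formal patching, $\gamma_{\rm out}$ and
\[
b\mapsto\Psi\bigl(\gamma_{\rm in}(\varpi^\nu\beta(b)),\operatorname{Fr}(b)\bigr)
\]
glue to a map $\Gamma\to P'$. It is admissible, since the second piece maps into $U$. At the generic point of the last line it reduces to $y_0$.

\smallskip
\emph{Step 6: the contradiction.}
Pull back the $\Gm$-torsor over $U$ by this map, and extend it across the $p_j$ using the lifts of Step 2. We get a line bundle on $\Gamma$ with an equivariant map from its total space to $X$. Extend the bundle to $\widetilde{\mathcal C}$. After twisting by $b_1$ and by components of the chain, it has a fixed large degree on each component.

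A general section has a fixed number of simple zeros. They avoid the zeros of $f$, and their reductions differ from those of $p_1$ and $b_1$. The section gives a map $x\colon\Gamma\to X$. We add its zeros to the marked points; the contact vector at each of them is that of a general $\Gm$-orbit at $o$. So the list $\mathbf m_1,\dots,\mathbf m_J$ is independent of $q$, and the unmarked points map to $X_{\rm reg}$.

Multiply the section by a power of $\varpi$ so that, at the generic point of the last line, $x$ reduces to a point of $X\setminus o$ over $y_0$. Then $x\in X(\widehat{\mathcal R})$ and $f(x)\not\equiv0\pmod\varpi$. Weierstrass preparation gives $\Nm f(x)=Q\cdot(\text{unit})$. By the end of Step 3 we obtain an $O$-point of some $\mathcal M_l$.

At this point $\ord_\varpi\mathfrak s\geq q$. On the other hand, $\ord_\varpi\mathfrak g$ is bounded independently of $q$, because for $j\geq3$ the sections $p_j$ and $p_1$ are disjoint on the fixed model $\widetilde{\mathcal C}$. For large $q$ this contradicts~\eqref{uniform}.
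\end{proof}

\begin{corollary}\label{subadditive}
Let $(Z,\xi)$ be a canonical cone, $h$ a graded automorphism of finite order, and $F$ an invariant irreducible closed subset. For every $\theta\in\qq$,
\[
\age_o(Z;h\,\ee(\theta\xi))\leq\age_F(Z;h)+\age_o(Z;\ee(\theta\xi)).
\]
\end{corollary}

\begin{proof}
We may assume that the right side is finite. Let $v$ and $w$ be invariant valuations computing its two terms, and let $w\geq\epsilon\xi$ with $\epsilon>0$. Choose $\theta'>0$ with $\ee((\theta+\theta')\xi)=1$. Then $u=w+\theta'\xi$ is integral.

Let $h^r=1$ and $M>r(A(v)+A(u))$. Put
\[
X=(Z\times\Aa^M\times\Aa^2)/\mu_r,
\]
where a generator acts by $(h,\ee(1/r),1)$. This variety is canonical. Let $\Gm$ act with weight one on the new coordinates; the action on $X$ is free in codimension one.

Extend $v$ with values $1/r$ on the coordinates of $\Aa^M$ and $0$ on those of $\Aa^2$. Extend $u$ with value $0$ on all new coordinates. Both extensions are integral on $X$. Apply Proposition~\ref{addition} to two ideals: the one generated by the monomials of degree $r$ on $\Aa^M$, and the one generated by the $h$-invariant functions on $Z$ of a sufficiently divisible degree.

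The resulting valuation extends to an $(h^k,\ee(k/r),1)$-valuation, with $1\leq k\leq r$, which is positive on the coordinates of $\Aa^M$. Let $v'$ be the invariant valuation associated with its restriction to $Z$. Then $v'\geq(\theta'+\epsilon)\xi$ and
\[
A(v')+Mk/r\leq A(v)+A(u)+M/r .
\]
By the choice of $M$, we have $k=1$. So $v'-\theta'\xi$ is an $h\,\ee(\theta\xi)$-valuation centred at $o$, with log discrepancy at most $A(v)+A(w)$.
\end{proof}

\subsection{Bounded families}

Here we use boundedness results to approximate negative multiples of $\xi$ by integral valuations. We need the following theorem of Birkar and Chen~\cite{BC25}, which strengthens~\cite{Bir23}.

\begin{theorem}\label{BC}
Given $n$ and $\epsilon>0$, there is $\delta>0$ with the following property. Let $(Y,B)$ be klt, and let $Y\to T$ be a Fano type contraction of relative dimension at most $n$ with $K_Y+B\sim_{\qq,T}0$. If all divisors over $Y$ which are vertical over $T$ have log discrepancy at least $\epsilon$, then the discriminant on $T$ has coefficients at most $1-\delta$.
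\end{theorem}

Let $\omega$ be a rational top form, and let $V_i$ be finite-dimensional spaces of rational functions. A \emph{Calabi--Yau function} is a function on valuations of the form
\[
a(u)=A_\omega(u)-\sum c_i\min_{\phi\in V_i}u(\phi),\qquad c_i\in\qq_{>0},
\]
where some $V_i$ defines a generically finite map. It is the log discrepancy function of a generalized sub-pair~\cite{BZ16} with $K+B+M\sim_\qq0$, whose nef part is big and semiample. The boundary is effective on a model exactly when $a\leq1$ on its prime divisors. If also $a>0$ on all divisors, the model is of Fano type.

When $a>0$, we may replace the nef part by a general member with small coefficients. This gives an ordinary sub-pair. It changes neither the log discrepancies that are at most $1/2$, nor those of a prescribed finite set of divisors.

\begin{lemma}\label{multiplicity}
Given $n$ and $0<\delta\leq1/2$, there is $C$ with the following property. Let $Y\to T$ be a contraction of relative dimension at most $n$. Let $a$ be a Calabi--Yau function which is positive on horizontal divisors over $Y$, and at most one on the horizontal prime divisors of $Y$. Let $P$ be a prime divisor over $T$. For divisors $u$ with $u|_{\cc(T)}=e(u)\ord_P\neq0$, put
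\[
a_T(P)=\min_u a(u)/e(u).
\]
Then some such $u$ has $e(u)\leq C$ and $a(u)\leq a_T(P)e(u)+\delta$.
\end{lemma}

\begin{proof}
We work over a neighbourhood of the generic point of $P$ on a model of $T$. Put $a'=a-a_T(P)e$. Among the divisors over $P$ with $a'\leq\delta$, let $u_0$ have the least multiplicity $e_0$. The function $a''=a'+e/(2e_0)$ is that of a sub-klt Calabi--Yau pair, and $a''(u_0)\leq1$.

On a log resolution, raise the coefficients of the horizontal exceptional divisors, and of the components over $P$ other than $u_0$, to values in $(0,1)$. The MMP for the resulting klt pair terminates by~\cite{BCHM10}. It contracts exactly these divisors, since they are exceptional on the generic fibre and omit a component of the special fibre. So we get a Fano type model with effective boundary.

Its discriminant has coefficient $1-1/(2e_0)$ at $P$. A divisor over $P$ with $a''<\delta/2$ would have $a'\leq\delta$ and $e<e_0$, so there is none. Shrinking the base removes the other vertical divisors with $a''<\delta/2$. Theorem~\ref{BC} now bounds $e_0$.
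\end{proof}

\begin{proposition}\label{recurrence}
Let $(Z_i,\xi_i)$ be a sequence of canonical cones of dimension $n\geq1$, and let $0<\delta<1$. After passing to a subsequence, there is $C$ with the following property. For every positive integer $p$ and all $i\gg0$, there are an integer $1\leq j\leq C$ and an invariant integral valuation $u$ of $\cc(Z_i)$ such that
\[
A(u)=-jp\qquad\text{and}\qquad u\geq-\frac{jp+\delta}{A(\xi_i)}\,\xi_i .
\]
\end{proposition}

It is essential that $C$ does not depend on $p$.

\begin{proof}
We omit the index $i$, and rescale $\xi$ to be primitive integral. If the integers $A(\xi)$ are bounded on a subsequence, take $u=-p\xi$ and $j=A(\xi)$. So assume that $A(\xi)\to\infty$. Put
\[
\lambda(u)=A(\xi)\min_\phi\frac{u(\phi)}{\xi(\phi)},\qquad \alpha=A-\lambda,\qquad \nu=\max(0,-\lambda),
\]
where $\phi$ runs over the homogeneous regular functions of positive degree. Then $\alpha\geq0$, with equality only at multiples of $\xi$. The function
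\[
a=\alpha+\tfrac12\max(0,\lambda)+\frac{\nu}{2A(\xi)}
 =A-\tfrac12\lambda-\Bigl(\tfrac12+\frac1{2A(\xi)}\Bigr)\min(0,\lambda)
\]
is a positive Calabi--Yau function. It equals $1$ on the prime divisors of $Z$, where $\nu=0$. It equals $1/2$ on the divisor $-\xi$ at infinity of the projective cone $\overline Z$.

\smallskip
\emph{Step 1: a fibration.}
Let $Y\to\overline Z$ be a $\qq$-factorial model extracting exactly the exceptional divisors with $a\leq1/2$. It is of Fano type. For a positive integer $\Lambda$, let $U_\Lambda$ be the sum of the prime divisors of $Y$ with $\nu>\Lambda$. After passing to a diagonal subsequence, there is $\Lambda_0$ such that, for each $\Lambda\geq\Lambda_0$, the Iitaka dimensions of $U_\Lambda$ and $U_{\Lambda_0}$ agree for $i\gg0$.

Let $Y'$ be a minimal model of $U_{\Lambda_0}$, and let $Y'\to T$ be its ample model. Every horizontal prime divisor of $Y'$ has $\nu\leq\Lambda_0$.

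\smallskip
\emph{Step 2: there are valuations $u_i$, trivial on $\cc(T)$, with $\nu(u_i)/a(u_i)\to\infty$.}
Suppose not. On a subsequence there is a fixed rational $0<c\leq1/2$ such that the Calabi--Yau function $a-c\nu$ is positive on horizontal divisors. Since $\nu/a=2A(\xi)$ at $-\xi$, the base $T$ is not a point.

The function $a_T$ is the log discrepancy function of a generalized klt Calabi--Yau pair on $T$ with effective boundary~\cite[Theorem 1.4]{Fil20}. Let $C_1$ be the constant of Lemma~\ref{multiplicity} for $1/4$. Let $T'\to T$ be a $\qq$-factorial model extracting exactly the exceptional divisors with $a_T\leq1/(4C_1)$. Then $T'$ is $1/(4C_1)$-lc.

Every prime divisor $P$ of $T'$ lies under a prime divisor $u_P$ of $Y$ with $e(u_P)\leq4C_1$. Indeed, if $a_T(P)\leq1/(4C_1)$, Lemma~\ref{multiplicity} gives such a divisor with $a\leq1/2$. Otherwise $P$ lies on $T$, and any prime divisor of $Y'$ over it will do, because $e\,a_T(P)\leq a\leq1$.

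Fix $\Lambda\geq\Lambda_0$, and let $U'$ be the sum of those $P$ with $\nu(u_P)>\Lambda$. The sections of multiples of $U_\Lambda$ are functions on $T'$ with poles only along $U'$. For $i\gg0$ they generate a field of transcendence degree $\dim T$, so $U'$ is big.

Now apply the canonical bundle formula to $a-c\nu$. Its discriminant has coefficient at $P$ at least
\[
1-\frac{a(u_P)-c\nu(u_P)}{e(u_P)}\geq\frac{c\nu(u_P)}{4C_1},
\]
and its moduli part is pseudo-effective. So $-K_{T'}-\frac{c\Lambda}{4C_1}U'$ is pseudo-effective. A $K_{T'}$-MMP ends with a Mori fibre space, whose general fibres are bounded by~\cite[Theorem 1.1]{Bir21}. On such a fibre $U'$ gives a nonzero effective Weil divisor. Taking degrees bounds $\Lambda$ in terms of $n$ and $c$. Since $\Lambda$ was arbitrary, this is a contradiction.

\smallskip
\emph{Step 3: the approximation.}
Put $c=1/(2\Lambda_0)$, and consider $Y'\times\mathbb P^1_z\to T\times\mathbb P^1_z$ with $P=\{z=0\}$. Extend $A$ to the valuations of $\cc(Z)(z)$ using the form $\omega\wedge dz/z$, and write $j$ for the value on $z$. Define
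\[
\tilde a=\alpha+c|\lambda+pj|=A-(1-c)\lambda-2c\min(0,\lambda+pj)+cpj .
\]
This is a Calabi--Yau function. Horizontally it equals $\alpha+c|\lambda|$, which is positive, and which is at most one on the horizontal prime divisors by Step 1.

The Gauss extension of $u_i$ with $j=\nu(u_i)/p$ has $\tilde a/j\leq p\,a(u_i)/\nu(u_i)$, which tends to zero. Let $C$ be the constant of Lemma~\ref{multiplicity} for $c\delta/2$. For $i\gg0$ we get a divisor with $1\leq j\leq C$ and $\tilde a\leq c\delta$. Let $u$ be the invariant valuation associated with its restriction to $\cc(Z)$. Then
\[
\alpha(u)+|\lambda(u)+pj|\leq\delta .
\]
The integer $A(u)=\alpha(u)+\lambda(u)$ is therefore $-jp$, and $\lambda(u)\geq-jp-\delta$.
\end{proof}

\subsection{Examples}

The first example shows that finiteness cannot be expected in Theorem~\ref{main}. In the second, both kinds of points occur.

\begin{example}\label{ex:toric}
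The singularity $\frac1r(1,-1,1)$ has mld $1+1/r$, and its toric plt blow-ups have only orbifold points. So $\mathcal C(3,1)\cap[1,2]$ is infinite.
\end{example}

\begin{example}
Let $b,c$ be coprime positive integers, and let $g$ be a binary form of degree $k\geq2$ divisible by neither variable. Give $x,y,z,w$ the weights $1,kbc-1,b,c$. Let $\phi(z,w)$ be a polynomial whose monomials have weights in $kbc+r\zz_{>0}$. Put
\[
X=\{xy=g(z^c,w^b)+\phi\}/\mu_r ,
\]
where $\mu_r$ acts with the same weights. The weighted blow-up is plt, and $A(E)=(b+c)/r$. The multiple roots of $g$ give points of index one, at which $Y$ may be smooth while $E$ is singular. All other points are orbifold points, and their orders are unbounded.
\end{example}

\section{Proof of the main theorem}

We first show that, at a conical point, the ages of all powers of $h$ are bounded by the ages of the powers of a single element of $\Gm$ on an auxiliary cone.

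\begin{proposition}\label{domination}
Let $Z$ be a canonical cone of dimension $n\geq1$, $h$ a graded automorphism of finite order, and $v$ an invariant $h$-valuation centred at $o$. Scale $\xi$ so that $v_1=v-\xi$ has a centre $F\neq o$ on $Z$. Assume that $Z$ is locally conical near some point of $F\setminus o$. Then there are a canonical cone $(W,\zeta)$ with $1\leq\dim W\leq n^2$, and an integer $c\geq-n^2$, such that $A(v)=A(\zeta)+c$ and
\begin{equation}\label{dominate}
\age_o(Z;h^m)\leq\age_o(W;\ee(m\zeta))+c
\end{equation}
for all $m\geq1$. If $v$ computes $\age_o(Z;h)$, then $c\leq0$.
\end{proposition}

\begin{proof}
We use induction on $n$. Put $h_1=h\,\ee(-\xi)$, so that $v_1$ is an $h_1$-valuation. Take a general $y\in F$ near which $Z$ is locally conical. Take a homogeneous $h_1$-invariant function $\phi$ of positive degree with $\phi(y)=1$, and put $Z_1=\{\phi=1\}$. The map $Z_1\times\Gm\to Z$ is \'etale and $h_1$-equivariant. By Lemma~\ref{ages}(1),
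\[
\age_F(Z;h_1^m)=\age_y(Z_1;h_1^m)+1-\dim F .
\]

By Lemma~\ref{germs}, the germ $(Z_1,y)$ is equivariantly isomorphic to the vertex of a locally conical canonical cone. Apply the induction hypothesis to a valuation computing $\age_y(Z_1;h_1)$. This gives $(W_1,\zeta_1)$ and $c_1\leq0$. If $n=1$, we take for $W_1$ a point, and $c_1=0$.

Put $W=Z\times W_1$, $\zeta=(\xi,\zeta_1)$, and
\[
c=c_1+1-\dim F+\bigl(A(v_1)-\age_F(Z;h_1)\bigr).
\]
The last term is a nonnegative integer, and it vanishes if $v$ computes the age. We have $A(v)=A(\zeta)+c$. Since $h^m=h_1^m\ee(m\xi)$, Corollary~\ref{subadditive} gives
\[
\age_o(Z;h^m)\leq\age_o(Z;\ee(m\xi))+\age_o(W_1;\ee(m\zeta_1))+c .
\]
By the inequality for log discrepancies on a product, the right side is at most $\age_o(W;\ee(m\zeta))+c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{quoted}, the set $\mathcal C(d,N)$ is bounded. So it suffices to exclude a sequence $a_i\to a$ in it such that either $a$ is irrational, or $a_i<a$ for all $i$. In both cases $a>0$. We pass to subsequences freely, and we omit $i$ from the geometric data.

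\smallskip
\emph{Step 1: passing to the cone.}
Let $F\subset E$ be the centre on $Y$ of a divisor computing $a_i$. If $F$ contains a conical point, apply Lemma~\ref{transfer}(1). Otherwise its points have index $N$, and we apply parts (3) and (2) of that lemma. In both cases there is an invariant integral valuation $v$ with centre $F$ on $Y_0$ such that
\[
a_i-A(v)\in\tfrac1N\zz_{\geq0}.
\]
Let $Z\to X_0$ be the index one cover of $(X_0,\Delta_0)$, with Galois group $\Gamma$. It is a canonical cone, and $v$ extends to an invariant $h$-valuation for some $h\in\Gamma$.

We claim that there are a canonical cone $(W,\zeta)$ of dimension at most $d^2$, and $c\in\frac1N\zz$ with $c\geq-d^2$, such that $A(v)=A(\zeta)+c$ and~\eqref{dominate} holds for all positive $m\equiv1\pmod N$.

If $F$ contains a conical point, this follows from Lemma~\ref{transfer}(1), Lemma~\ref{germs}(2) and Proposition~\ref{domination}. Otherwise write $v=v_1+\xi$ and $h_1=h\,\ee(-\xi)$ as in that proposition. By Lemma~\ref{transfer}(2), both $v(E)$ and $A(v_1)$ lie in $\frac1N\zz$. The first fact shows that $h_1^N$ acts trivially on $X_0$, so $h_1^N\in\Gamma$. The second shows that it fixes the generator of $\omega_Z$, so $h_1^N=1$. Hence $h^m=h_1\ee(m\xi)$. Corollary~\ref{subadditive} proves the claim with $(W,\zeta)=(Z,\xi)$ and $c=A(v_1)$.

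\smallskip
\emph{Step 2: many smaller log discrepancies on the cone.}
Put $\lambda_i=A(\zeta)$. The numbers $a_i-\lambda_i$ are bounded and lie in $\frac1N\zz$, so we may assume they are constant. Then $\lambda_i\to\lambda>0$, and either $\lambda$ is irrational, or $\lambda_i<\lambda$ for all $i$.

Since $A(E)\geq a_i$, there is a fixed integer $J$ larger than the cardinality of each of the sets
\[
S_i=\tfrac1N\bigl(\zz_{\geq0}+\zz_{\geq0}A(E)\bigr)\cap[0,a_i].
\]
Put $\delta=\min(1,\lambda)/(3J)$, and let $C$ be the constant of Proposition~\ref{recurrence} for the cones $(W,\zeta)$. Choose positive integers $p,q$, with $N\mid q$, such that
\[
0<\eta_i:=p-q\lambda_i<\delta/C\quad\text{for }i\gg0 .
\]
If $\lambda$ is rational, take $p/q=\lambda$. If it is irrational, use the density of the positive multiples of $N\lambda$ modulo one.

Fix $i\gg0$, and let $j$ and $u$ be given by Proposition~\ref{recurrence} for this $p$. For $1\leq k\leq J$, put
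\[
m_k=1+kjq,\qquad w_k=ku+m_k\zeta .
\]
Then $w_k$ is an $\ee(m_k\zeta)$-valuation with $A(w_k)=\lambda_i-kj\eta_i$. It is centred at the vertex of $W$, because
\[
w_k\geq\Bigl(1-\frac{kj\eta_i+k\delta}{\lambda_i}\Bigr)\zeta
\qquad\text{and}\qquad kj\eta_i+k\delta<2J\delta<\lambda_i .
\]
By~\eqref{dominate},
\[
\age_o(Z;h^{m_k})\leq A(v)-kj\eta_i<a_i .
\]
Since $qc\in\zz$, we also have
\[
\age_o(Z;h^{m_k})\equiv m_kA(v)\equiv A(v)-kj\eta_i\pmod\zz .
\]
As $0<Jj\eta_i<1$, these $J$ ages are distinct.

\smallskip
\emph{Step 3: returning to $X$.}
Each of these ages is the log discrepancy of an integral valuation centred at the vertex of $X_0$. One of them is not in $S_i$. By Lemma~\ref{transfer}(2), the centre of that valuation on $Y_0$ contains no point of index $N$, so it consists of conical points. Lemma~\ref{transfer}(1) then gives a divisor over $x\in X$ with log discrepancy less than $a_i$. This is a contradiction.
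\end{proof}

\begin{proof}[Proof of Corollary~\ref{orbifold}]
This is a special case of Theorem~\ref{main}. We check that Theorem~\ref{quoted} is not needed when all points are conical. In that case Lemma~\ref{transfer}(3) is not used, so we only have to bound the mld's.

Suppose $a_i\to\infty$. By Lemma~\ref{transfer}(1), the valuation $v$ in Step 1 computes the mld of $X_0$. Hence $c\leq0$ and $A(\zeta)\to\infty$. Take $u$ from Proposition~\ref{recurrence} with $p=1$. For $i\gg0$, the sum $u+\zeta$ is an $\ee(\zeta)$-valuation centred at $o$, with log discrepancy less than $A(\zeta)$. Then~\eqref{dominate} with $m=1$ contradicts the minimality of $v$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{conical}]
We may assume that $(X,\Delta)$ has a good $\Gm$-action with vertex $x$. The vertex blow-up is plt. Along $E$ it is locally a finite diagonal quotient of $Z_1\times\Aa^1$, where $Z_1$ is a slice of the index one cover, as in Proposition~\ref{domination}. By Lemma~\ref{germs}, all points of $E$ are conical, so Theorem~\ref{main} applies.

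An isolated quasi-homogeneous singularity is clearly locally conical. By Luna's slice theorem, each germ of $V/\!/G$ is isomorphic to the vertex of the quotient of a linear representation of a reductive group. So $V/\!/G$ is locally conical, and it is klt when it is $\qq$-Gorenstein~\cite{BGLM24}.
\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[Amb99]{Amb99} F.~Ambro, \emph{On minimal log discrepancies}, Math. Res. Lett. \textbf{6} (1999), 573--580.

\bibitem[Amb06]{Amb06} F.~Ambro, \emph{The set of toric minimal log discrepancies}, Cent. Eur. J. Math. \textbf{4} (2006), 358--370.

\bibitem[BC25]{BC25} C.~Birkar and B.~Chen, \emph{Singularities on vertically $\epsilon$-lc Fano fibrations}, preprint, 2025.

\bibitem[BCHM10]{BCHM10} C.~Birkar, P.~Cascini, C.~D. Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

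\bibitem[BGLM24]{BGLM24} L.~Braun, D.~Greb, K.~Langlois and J.~Moraga, \emph{Reductive quotients of klt singularities}, Invent. Math. \textbf{237} (2024).

\bibitem[Bir19]{Bir19} C.~Birkar, \emph{Anti-pluricanonical systems on Fano varieties}, Ann. of Math. \textbf{190} (2019), 345--463.

\bibitem[Bir21]{Bir21} C.~Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. \textbf{193} (2021), 347--405.

\bibitem[Bir23]{Bir23} C.~Birkar, \emph{Singularities on Fano fibrations and beyond}, arXiv:2305.18770.

\bibitem[Bor97]{Bor97} A.~Borisov, \emph{Minimal discrepancies of toric singularities}, Manuscripta Math. \textbf{92} (1997), 33--45.

\bibitem[BZ16]{BZ16} C.~Birkar and D.-Q. Zhang, \emph{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ. Math. IH\'ES \textbf{123} (2016), 283--331.

\bibitem[CL26]{CL26} W.~Chen and K.-H.~S. Lin, \emph{On the ACC for minimal log discrepancies for bounded generalized sub-pairs}, arXiv:2609.20515.

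\bibitem[Dri02]{Dri02} V.~Drinfeld, \emph{On the Grinberg--Kazhdan formal arc theorem}, arXiv:math/0203263.

\bibitem[EM09]{EM09} L.~Ein and M.~Musta\c{t}\u{a}, \emph{Jet schemes and singularities}, Proc. Sympos. Pure Math. \textbf{80}, Part 2 (2009), 505--546.

\bibitem[Fil20]{Fil20} S.~Filipazzi, \emph{On a generalized canonical bundle formula and generalized adjunction}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{21} (2020), 1187--1221.

\bibitem[GNS26]{GNS26} Y.~Gongyo, Y.~Nakamura and K.~Shibata, \emph{Lower semi-continuity of minimal log discrepancies implies precise inversion of adjunction for dlt pairs}, arXiv:2612.20564.

\bibitem[HLQ24]{HLQ24} J.~Han, J.~Liu and L.~Qi, \emph{ACC for local volumes}, arXiv:2408.15090.

\bibitem[HLS19]{HLS19} J.~Han, J.~Liu and V.~V. Shokurov, \emph{ACC for minimal log discrepancies of exceptional singularities}, arXiv:1903.04338.

\bibitem[HM89]{HM89} H.~Hauser and G.~M\"uller, \emph{Algebraic singularities have maximal reductive automorphism groups}, Nagoya Math. J. \textbf{113} (1989), 181--186.

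\bibitem[HM90]{HM90} H.~Hauser and G.~M\"uller, \emph{The cancellation property for direct products of analytic space germs}, Math. Ann. \textbf{286} (1990), 209--223.

\bibitem[JLR25]{JLR25} E.~Jovinelly, B.~Lehmann and E.~Riedl, \emph{Free curves and fundamental groups}, preprint, 2025.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Kol96]{Kol96} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Lan26]{Lan26} A.~Landi, \emph{Minimal log discrepancies are lower semicontinuous and bounded}, arXiv:2611.30971.

\bibitem[Liu26]{Liu26} J.~Liu, \emph{Lower semicontinuity of minimal log discrepancies}, preprint, 2026.

\bibitem[LX20]{LX20} C.~Li and C.~Xu, \emph{Stability of valuations and Koll\'ar components}, J. Eur. Math. Soc. \textbf{22} (2020), 2573--2627.

\bibitem[LZ25]{LZ25} C.~Li and Z.~Zhou, \emph{Minimal log discrepancy and orbifold curves}, preprint, 2025.

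\bibitem[Mor18]{Mor18} J.~Moraga, \emph{On minimal log discrepancies and Koll\'ar components}, arXiv:1810.10137.

\bibitem[Mor21]{Mor21} J.~Moraga, \emph{Minimal log discrepancies of regularity one}, arXiv:2108.03677.

\bibitem[NS22]{NS22} Y.~Nakamura and K.~Shibata, \emph{Inversion of adjunction for quotient singularities}, Algebr. Geom. \textbf{9} (2022), 214--251.

\bibitem[PS09]{PS09} Yu.~G. Prokhorov and V.~V. Shokurov, \emph{Towards the second main theorem on complements}, J. Algebraic Geom. \textbf{18} (2009), 151--199.

\end{thebibliography}

\end{document}
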